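\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\par\noindent}
\begin{document}
\title{A short computation of the orbifold fundamental group of Persson's surfaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}
The minimal surfaces of general type on the Noether line $K^2=2p_g-4$ were classified by Horikawa (\cite{Ho}). For $8\mid K^2$ they fall into two deformation types, which are homeomorphic when $16\mid K^2$. Horikawa asked whether they are then diffeomorphic, and a recent preprint of Akhmedov and Katzarkov (\cite{A-K}) gives a positive answer.

With this question in view, Catanese and Manfredini (\cite{C-M}) studied the singular models of maximal Picard number, with disconnected branch curve, constructed by Persson (\cite{Per}). They called them Persson-Noether-Horikawa surfaces and computed their orbifold fundamental group, that is, the fundamental group of the smooth locus. We give a shorter proof of their result.

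\medskip\noindent
{\bf Theorem.} {\em Let $X$ be the Persson-Noether-Horikawa surface with $K^2=8k$, $k\geq1$, and let $X^{\#}$ be its smooth locus. Then}
\[
\pi_1(X^{\#})\cong
\begin{cases}
\Z_4\oplus\Z_2&\text{if }16\mid K^2,\\
\Z_4\oplus\Z_4&\text{otherwise.}
\end{cases}
\]

The proof in \cite{C-M}, the only one known to us, starts from the full braid monodromy of a plane quintic. It carries a complete presentation through a tower of coverings by two rounds of Reidemeister-Schreier rewriting. We never form a presentation, and we bound the group from the two sides separately.

The surface $X$ is a double cover of a ruled surface, and the branch points in a fibre depend on a single parameter $s$ with three critical values. We work with five meridians of order two. A loop in the $s$-line induces an automorphism of the group they generate, so every relation can be moved around to produce others. A few relations, read off along one real interval, then show that $\pi_1(X^{\#})$ is a quotient of the group in the theorem.

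For the opposite bound we write down a covering of the right degree. The branch curve comes from a conic and a cubic. After two square roots are extracted from the conic, the cubic splits into four factors, and square roots of products of these factors give the covering. As a by-product we obtain equations for the universal cover of $X^{\#}$.

The equations of the configuration and its symmetry $x\mapsto-x$ are taken from \cite{C-M}, and the local relations we use also occur there. Dividing by a symmetry and reading braids from the real picture is a method used systematically by Degtyarev (\cite{De}). The splitting of a nodal curve on the double plane branched along a contact conic, which led us to the factorization, was studied by Artal Bartolo and Tokunaga (\cite{A-T}) and by Bannai and Shirane (\cite{B-S}). No result of these papers is assumed. The general theorems we need are those of Zariski-van Kampen and of purity of the branch locus, stated where they are used.

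Section two defines the surface and locates its branch points. Section three collects the relations, and section four proves the two bounds.

\section{Persson's configuration.}
The conic and the cubic are
\[
Q=x^2+2yz+z^2,\qquad C=z^3+16\,Q\,(8y+5z).
\]
Put $m=k+1$. Blow up the point $(0,0,1)$ and take the cyclic cover of degree $2m$ branched along the lines $x=\pm y$. The result is the ruled surface $\F=\F_{2m}$, whose negative section we call $\Sigma$. It has an affine chart with coordinates $(t,z)$, where
\[
x=1-t^{2m},\qquad y=1+t^{2m}.
\]
The chart omits $\Sigma$ and the fibre $t=\infty$, near which we use $(1/t,\,z/t^{2m})$. In the chart,
\[
Q=Q_1Q_2,\qquad Q_1=z+(1+t^m)^2,\quad Q_2=z+(1-t^m)^2 .
\]
The surface $X$ is the double cover $w^2=QC$ of $\F$. Its branch curve $B$ is the union of $\Sigma$ and the closure of $\{QC=0\}$, and $X^{\#}$ is the part of $X$ lying over $\F\setminus\operatorname{Sing}B$. Note that $16\mid K^2$ exactly when $m$ is odd.

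Set $s=x^2/y^2$ and $u=z/y$. The maps
\begin{equation}\label{sym}
(t,z)\mapsto(\zeta t,z)\quad(\zeta^{2m}=1),\qquad (t,z)\mapsto(1/t,\,z/t^{2m})
\end{equation}
generate a group of automorphisms of $(\F,B)$. This group preserves $s$ and $u$, and is transitive on the values of $t$ with a given $s$. The map $t\mapsto s$ has ramification index $2$ over $s=0$, index $2m$ over $s=1$, and index $1$ over all other finite values.

A fibre with $s\neq\infty$ meets $B\setminus\Sigma$ in the roots of
\[
Q_s=(u+1)^2+s-1,\qquad C_s=u(9u+16)^2+16s(5u+8).
\]
Since $C_s=u^3+16Q_s(5u+8)$, the two polynomials have a common root only for $s=0$. With $s_*=128/125$ we have the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
s&\text{roots of }Q_s&\text{roots of }C_s\\ \hline
0&-2,\ 0&-\frac{16}9,\ -\frac{16}9,\ 0\\
1&-1,\ -1&-\frac43,\ -\frac43,\ -\frac89\\
s_*&-1\pm i\sqrt{3/125}&-\frac{64}{45},\ -\frac{16}{15},\ -\frac{16}{15}
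\end{array}
\]
The discriminant of $C_s$ is a cubic in $s$ with negative leading coefficient. By the table it is therefore a negative multiple of $s(s-1)(s-s_*)$. The discriminant of $Q_s$ is $4(1-s)$. Hence:
\begin{itemize}
\item The five roots are distinct for $s\neq0,1,s_*$.
\item Near a double root of $Q_s$ or of $C_s$, occurring at $s=s_0$, the difference of the two colliding roots is $\sqrt{s-s_0}$ times a unit. So the two roots make a half turn about each other when $s$ goes once around $s_0$, in the same direction as $s$.
\item For $0<s<1$ and for $1<s<s_*$ there are three real roots and one conjugate pair. The pair belongs to $C_s$ in the first interval and to $Q_s$ in the second.
\end{itemize}

\section{Fundamental groups.}
\step{Step 1. The group.}
Let $G$ be the quotient of $\pi_1(\F\setminus B)$ by the squares of all meridians of $B$. We obtain $X^{\#}$ from the unramified double cover of $\F\setminus B$ by putting back the smooth part of the ramification curve. The meridians of that curve are precisely these squares. Thus $\pi_1(X^{\#})$ is the subgroup of $G$ formed by the products of an even number of meridians.

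In a fibre with $s\neq0,1,s_*,\infty$, order the five roots from left to right by $\operatorname{Re}u+\delta\operatorname{Im}u$, with $\delta>0$ small. In a conjugate pair the lower point then comes first. Take a base point far below the roots, and reach each root from below along a level line of this function. The five meridians so obtained form an ordered {\em list} of elements of $G$. Their squares are trivial, so orientations play no role.

The Zariski-van Kampen theorem (\cite{vK}) says that if $f(t,z)$ is monic in $z$ and has distinct roots on a line $t=t_0$, then the meridians in that line generate $\pi_1(\C^2\setminus\{f=0\})$. It applies to $QC/81$, so every list generates $G$. The product of a list is a meridian of $\Sigma$, so its square is $1$.

\step{Step 2. Moving the fibre.}
We move $t$ and drag the base point along. The list changes by the usual Wirtinger rule: when two neighbouring points exchange their order, the lower one keeps its meridian, and the meridian of the upper one is conjugated by it. We need three consequences.

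\medskip\noindent
(a) {\em If a real point, with meridian $e$, passes from right to left between two conjugate points, with meridians $g,h$, then}
\[
(g,h,e)\ \longmapsto\ (geg,\ g,\ ehe).
\]
Indeed it passes first under the upper point and then over the lower one.

Configurations of three real points and a conjugate pair form a convex set, parametrized by three increasing real numbers and a point of the upper half plane. So on the intervals $(0,1)$ and $(1,s_*)$ the motion is determined up to homotopy by its two ends. We need only compare the position of the pair among the real points at the two ends, and apply (a).

\medskip\noindent
(b) {\em Suppose that two neighbouring points, with meridians $g,h$, collide in a double root of $Q_s$ or of $C_s$, at a point where $t\mapsto s$ has ramification index $n$. Then $(gh)^n=1$.}

Indeed, let $t$ go once clockwise around that point. The base point describes a contractible loop in $\F\setminus B$, so the list is unchanged. On the other hand the pair makes $n$ half turns, each acting by $(g,h)\mapsto(h,hgh)$. Together they replace $g$ by $g(gh)^n$.

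\medskip\noindent
(c) {\em If $s$ describes a closed path in $\C\setminus\{0,1,s_*\}$, then some automorphism of $G$ takes the initial list to the final list.}

Indeed the path lifts to a path from $t$ to some $t'$ with the same value of $s$. An element of the group generated by (\ref{sym}) maps the first fibre to the second and preserves $u$. It induces the required automorphism.

\step{Step 3. The relations.}
Let $\varepsilon>0$ be small, and let $(a,b,p,q,r)$ be the list at $s=1-\varepsilon$. By the table, $a,b$ belong to the conjugate pair near $-4/3$, then $p,q$ to the real pair near $-1$, and $r$ to the real root near $-8/9$. Step 1, and (b) at $s=1$, give
\begin{equation}\label{prod}
(abpqr)^2=1,\qquad (pq)^{2m}=1.
\end{equation}

\medskip\noindent
{\em Around $s=1$.} Let $s$ go clockwise around $1$, so that both pairs turn clockwise at half its speed. At $s=1+\varepsilon$ the first pair has become real, without changing its order. The second pair has become conjugate, with $q$ as its lower point. The list is now $(a,b,q,qpq,r)$. On the second half of the circle only the first pair changes its order, and $b$ is its lower point. By (c) there is an automorphism
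\begin{equation}\label{theta}
\theta:\ (a,b,p,q,r)\ \longmapsto\ (b,\ bab,\ q,\ qpq,\ r).
\end{equation}

\medskip\noindent
{\em From $1+\varepsilon$ to $s_*$.} The conjugate pair keeps real part $-1$, while the last real root goes from about $-8/9$ to $-16/15$. By (a), the list $(a,b,q,qpq,r)$ becomes $(a,b,qrq,\dots)$. Then the second and third points collide, with $n=1$. So
\begin{equation}\label{tan}
b=qrq.
\end{equation}

\medskip\noindent
{\em From $1-\varepsilon$ to $0$.} The conjugate pair ends at $-16/9$, and the real roots at $-2,0,0$. So just the first real root passes through the pair, and by (a) the list at $s=\varepsilon$ is $(apa,\,a,\,pbp,\,q,\,r)$. The second and third points collide, with $n=2$. So
\begin{equation}\label{node}
a\ \text{ commutes with }\ pbp.
\end{equation}

\medskip\noindent
{\em Around $s=0$.} The first point crosses no other point. The second and third make a half turn, which by (\ref{node}) interchanges their meridians. The last two are simple roots of $Q_s$ and of $C_s$, so each returns to its own place, and they cross only each other. By (c) there is an automorphism $\kappa$ with
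\begin{equation}\label{kappa}
\kappa(apa)=apa,\qquad \kappa(a)=pbp,\qquad
\kappa(r)\ \text{conjugate to $r$ in }\langle q,r\rangle .
\end{equation}

\section{Calculations.}
\step{Step 4. The upper bound.}
Applying $\theta^{-1}$ and $\theta$ to (\ref{tan}) gives
\begin{equation}\label{moved}
a=prp,\qquad bab=qp\,b\,pq .
\end{equation}
Conjugating (\ref{node}) by $p$ shows that $r$ commutes with $b$. Applying $\theta^{-1}$, we see that $r$ commutes with $a$ as well.

We claim that $a$ commutes with $b$. Put $c=apa$. Then $cac=a(pap)a=ara=r$, so by (\ref{kappa})
\[
\kappa(r)=c\,(pbp)\,c=a(pap)\,b\,(pap)a=a\,rbr\,a=aba .
\]
The conjugacy class of $r$ in $\langle q,r\rangle$ is $\{r,b\}$, because $q$ interchanges these two elements and $r$ commutes with both. Hence $aba=b$ or $aba=r$. In the latter case $b=ara=r$, so again $aba=b$. This proves the claim.

Now (\ref{moved}) says that $ap=pr$ and $bpq=pqa$. Therefore
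\[
abpqr=ap\,q\,ar=prq\cdot ar .
\]
This element is conjugate to $ar\cdot prq=r\,(ap)\,rq=rpq$. By (\ref{prod}) we get $(rpq)^2=1$.

By (\ref{tan}) and (\ref{moved}), $G$ is generated by $p,q,r$. So $\pi_1(X^{\#})$ is generated by $\lambda=pr$ and $\mu=qr$. Since $\lambda^2=ar$, $\mu^2=br$ and $\lambda\mu^{-1}=pq$, we have
\[
\lambda^4=\mu^4=1,\qquad
\lambda^{-1}\mu\lambda\mu^{-1}=(rpq)^2=1,\qquad
(\lambda\mu^{-1})^{2m}=1 .
\]
Taking $\lambda$ and $\lambda\mu^{-1}$ as generators, we conclude that {\em $\pi_1(X^{\#})$ is a quotient of $\Z_4\oplus\Z_2$ if $m$ is odd, and of $\Z_4\oplus\Z_4$ if $m$ is even.}

\step{Step 5. The lower bound.}
It remains to find a connected unramified covering of $X^{\#}$ of degree $8$ for $m$ odd, and of degree $16$ for $m$ even.

The field $M=\C(t,z)(\sqrt{Q_1},\sqrt{Q_2})$ has degree $4$ over $\C(t,z)$. It is ramified exactly along $Q_1=0$, $Q_2=0$ and $\Sigma$, with index $2$. Let $Y$ be the normalization of $\F$ in $M$, and put
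\[
\alpha=\tfrac12(\sqrt{Q_1}+\sqrt{Q_2}),\qquad
\beta=\tfrac12(\sqrt{Q_1}-\sqrt{Q_2}).
\]
These functions are regular over the chart $(t,z)$, and
\begin{equation}\label{ab}
\alpha\beta=t^m,\qquad \alpha^2+\beta^2=z+y .
\end{equation}
Thus $y=1+\alpha^2\beta^2$, $z=-(\alpha^2-1)(\beta^2-1)$ and $Q=(\alpha^2-\beta^2)^2$. The cubic now factors:
\begin{equation}\label{factor}
C=-\varphi_+\varphi_-\psi_+\psi_-,\qquad
\begin{aligned}
\varphi_\pm&=\beta(\alpha^2+3)\pm(3\alpha^2+1),\\
\psi_\pm&=\alpha(\beta^2+3)\pm(3\beta^2+1).
\end{aligned}
\end{equation}
To check this, regard both sides as cubics in $\beta^2$. Both have leading coefficient $(\alpha^2+3)^2(9-\alpha^2)$, and at $\beta^2=0,\,1,\,\alpha^2$ both take the values
\[
(3\alpha^2+1)^2(9\alpha^2-1),\qquad 128(\alpha^2-1)^2(\alpha^2+1),\qquad -(\alpha^2-1)^6 .
\]

Put
\[
f_1=\varphi_+\varphi_-,\qquad f_2=\psi_+\psi_-,\qquad f_3=\alpha\,\varphi_+\psi_+ ,
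\]
and define
\[
E=M(\sqrt{f_1},\sqrt{f_2})\ \text{ for $m$ odd},\qquad
E=M(\sqrt{f_1},\sqrt{f_2},\sqrt{f_3})\ \text{ for $m$ even}.
\]

\medskip\noindent
{\em The degree of $E$.} Along a prime divisor of $Y$ over the curve $C=0$, the function $C$ has a simple zero and $\alpha$ is a unit. So exactly one factor in (\ref{factor}) vanishes there, and it does so simply. The Galois group of $M$ consists of the maps $(\alpha,\beta)\mapsto\pm(\alpha,\beta),\ \pm(\beta,\alpha)$. It permutes the four factors transitively up to sign, so each factor does vanish on such a divisor. Along divisors of this kind belonging to $\varphi_-,\psi_-,\varphi_+$, the product $f_1^if_2^jf_3^l$ has orders $i,\ j,\ i+l$. It is therefore a square only if $i,j,l$ are all even. Hence $[E:\C(t,z)]$ is $16$ for $m$ odd and $32$ for $m$ even.

\medskip\noindent
{\em The ramification of $E$.} By (\ref{ab}) and (\ref{factor}), all other zeros and poles of the $f_i$ lie over $t=0$, $t=\infty$ or $\Sigma$. The orders there are as follows.
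\[
\begin{array}{c|cc|cc|c}
\text{divisor over}&\ord\alpha&\ord\beta&\ord\varphi_\pm&\ord\psi_\pm&\ord f_3\\ \hline
t=0&m&0&0&0&m\\
t=0&0&m&0&0&0\\
t=\infty&-m&0&-2m&-m&-4m\\
t=\infty&0&-m&-m&-2m&-3m\\
\Sigma&-1&1&-2&-1&-4\\
\Sigma&1&-1&-1&-2&-2
\end{array}
\]
The orders of $\alpha$ and $\beta$ follow from (\ref{ab}):
\begin{itemize}
\item Over $t=0$ the sum $\alpha^2+\beta^2$ is a unit. So is $C$, which gives the first two rows in full.
\item Over $t=\infty$ the sum $\alpha^{-2}+\beta^{-2}=(z+y)/t^{2m}$ is a unit, nonconstant along the divisor. So one of $\alpha,\beta$ has a pole of order $m$, and the other is nonconstant along the divisor.
\item Over $\Sigma$ the product $\alpha\beta$ is a unit and $\alpha^2+\beta^2$ has a double pole.
\end{itemize}
Where $\alpha$ has a pole, $\beta\pm3$ and $\beta^2+3$ are thus units, and the dominant terms of $\varphi_\pm$ and $\psi_\pm$ are $(\beta\pm3)\alpha^2$ and $(\beta^2+3)\alpha$. The poles of $\beta$ are symmetric. This completes the table.

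In every row $f_1$ and $f_2$ have even order, and so does $f_3$ when $m$ is even. Hence $E/M$ is ramified only over $C=0$, with index $2$. Consequently $E/\C(t,z)$ has index $2$ along every component of $B$, and index $1$ along every other curve of $\F$.

\medskip\noindent
{\em Conclusion.} The field $E$ contains $w=(\alpha^2-\beta^2)\sqrt{-f_1f_2}$, and so contains $\C(X)$. The quadratic extension $\C(X)/\C(t,z)$ has the same ramification indices as $E/\C(t,z)$. Therefore $E/\C(X)$ is unramified along every curve of $X$.

By purity of the branch locus (\cite{Za}), a finite surjective morphism from a normal complex variety to a smooth one is \'etale if it is unramified in codimension one. So the normalization of $X^{\#}$ in $E$ is a connected unramified covering, of degree $8$ for $m$ odd and $16$ for $m$ even.

The surjections of Step 4 are therefore isomorphisms. Since $m$ is odd exactly when $16\mid K^2$, the theorem is proved.\hfill$\square$

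\medskip\noindent
{\bf Remark:} the degree of this covering equals the order of the group, so $E$ is the function field of the universal cover of $X^{\#}$.

\end{document}
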